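\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\slt}{\mathfrak{sl}_{2}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\rhou}{\rho^{\mathrm{u}}}
\newcommand{\Vb}{\bar{V}}
\newcommand{\Wb}{\bar{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
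\DeclareMathOperator{\tr}{tr}
\newcommand{\adz}{\ad^{0}\!}

\begin{document}

\title[Singular points of global origin]
{Singular points of global origin on Galois deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic fibre of a global Galois deformation ring is expected to be
smooth at its motivic points. We show that it need not be smooth at every
point where the local deformation problems are unobstructed, even when all
the local lifting rings are formally smooth. The examples are
two-dimensional over abelian CM fields, and odd and symplectic over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a number field, let $S$ be a finite set of places containing
those above $p$ and $\infty$, and let
\[\rhob : G_{L,S} \to \GL_{n}(\F_{p})\]
be absolutely irreducible. The deformations of $\rhob$ with a fixed
determinant are classified by a complete local ring $R_{\rhob}$
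\cite{Mazur}, and the closed points of $\Spec R_{\rhob}[1/p]$ are $p$-adic
liftings $\rho$ of $\rhob$. We call $\rho$ {\it singular} if
$R_{\rhob}[1/p]$ is not regular at $\rho$. We call it {\it locally
unobstructed} if $H^{2}(L_{w},\adz\rho)=0$ for all finite $w \in S$; the
local lifting rings then have smooth generic fibre at $\rho$.

This paper concerns the local-global principle for smoothness: {\it is
every locally unobstructed point non-singular?} This would follow if
$H^{2}(G_{L,S},\ad\rho)$ always injected into the sum of its local
analogues. For $n=1$ that injectivity is Leopoldt's conjecture, whether or
not the character $\rho$ is geometric. Over function fields of
characteristic different from $p$ it holds for every irreducible $\rho$, by
purity \cite{Lafforgue}. Over number fields it is predicted for motivic
$\rho$ by Jannsen \cite{Jannsen}.

Smoothness is known at modular points under mild hypotheses
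\cite{Kisin2,Weston1}, and at many automorphic points of polarized
deformation spaces \cite{Allen,NT}. For a fixed newform of weight at least
$3$, Weston \cite{Weston1,Weston2} showed that for almost all $p$ the
entire deformation space over $\Q$ is smooth. In the other direction, level
raising produces singular points \cite{Boston2}, but these are locally
obstructed. The singular points of \cite{Bellaiche,BHS} lie on
eigenvarieties, not on $\Spec R_{\rhob}[1/p]$. We have not seen the
principle stated as a formal conjecture, and we know of no earlier
counterexample. We show that it is false. Write $\rhob_{\Delta,p}$ for the
mod $p$ representation of the cusp form of weight $12$ and level $1$.

\begin{mainthm}
Let $S=\{p,\infty\}$. For all $p$ in a set of primes of density one, there
exist an abelian CM field $L$ of degree $3p(p-1)$ and a lifting
$\rho : G_{\Q,S} \to \GL_{2}(\bar{\Z}_{p})$ of $\rhob_{\Delta,p}$ such that
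$\rho|_{G_{L,S}}$ is locally unobstructed and singular. As $L$ varies,
these $\rho$ are Zariski dense in the deformation space of
$\rhob_{\Delta,p}$.
\end{mainthm}

The failure persists under stronger hypotheses. For infinitely many $p$ we
obtain two-dimensional examples in which every local lifting ring is
formally smooth over $\Z_{p}$ (Corollary~\ref{cor:smooth}). We also obtain
examples of each dimension $2\leq n\leq p$ (Theorem~\ref{thm:main}), and odd
symplectic examples over $\Q$ itself (Theorem~\ref{thm:Q}). We do not decide
the case of $\GL_{2}$ over a totally real field, and we do not claim that
our points are geometric.

The proof starts from a two-parameter unobstructed family over $\Q$ and
twists its adjoint by an odd character of order divisible by $p$. Modulo
$p$, a twist of order $p$ only adds local terms to the cohomology; this
principle is familiar from Iwasawa theory \cite{Iwasawa,GV}. We choose the
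ramified primes so that the twisted $H^{2}$ has one generator and two
relations. One relation reduces to an Euler factor. The other is found by a
Bockstein calculation of the kind used for height pairings in
\cite[Chapter 11]{Nekovar}. Both can be prescribed by the Chebotarev
density theorem, well enough to force a common zero in characteristic zero.

Section~\ref{s2} collects the cohomological tools. The auxiliary primes are
chosen in Section~\ref{s3}, and the singular points are constructed in
Section~\ref{s4}. In Section~\ref{s5} we verify our hypotheses for modular
forms. There we use the method of \cite{Weston1,Weston2}, which bounds
$H^{2}$ by local invariants and by a Selmer group controlled by congruences.

\subsection*{Notation}

Throughout, $p \geq 7$. A set of places of $\Q$ also denotes the set of
places above it in any number field, and $G_{L,S}$ is the Galois group of
the maximal extension of $L$ unramified outside $S$. For a prime $\ell$, we
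let $G_{\ell}$, $I_{\ell}$ and $\phi_{\ell}$ be a decomposition group, its
inertia group and an arithmetic Frobenius element. The $p$-adic cyclotomic
character is $\varepsilon$ and its reduction is $\omega$. Characters of
order prime to $p$ are identified with their reductions. For a Lie algebra
$\mathfrak{g}$ with $G$-action and a character $\theta$, cup product and
bracket give a pairing
\[H^{1}(G,\mathfrak{g}) \times H^{1}(G,\mathfrak{g}\otimes\theta) \to
H^{2}(G,\mathfrak{g}\otimes\theta), \qquad (\xi,\eta)\mapsto[\xi,\eta].\]
Adjoints of $p$-adic liftings have coefficients in a $p$-adic field.

\section{Obstructions} \label{s2}

\subsection{A criterion for singularity}

Let $\mathbf{G}$ be $\GL_{n}$ or $\GSp_{2n}$, and let $\mathfrak{g}$ be the
Lie algebra of its derived group. Let $E/\Q_{p}$ be finite and let
$\rho : G_{L,S} \to \mathbf{G}(\OO_{E})$ have absolutely irreducible
reduction. We fix the determinant, respectively the multiplier, of all
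deformations.

\begin{lemma} \label{lem:sing}
If $[\xi,\eta]\neq 0$ for some $\xi,\eta \in H^{1}(G_{L,S},\mathfrak{g})$,
then $\rho$ is singular.
\end{lemma}
\begin{proof}
After extending scalars to $E$, the completed local ring at $\rho$
pro-represents the deformations of $\rho$ to artinian $E$-algebras
\cite[Proposition 9.5]{Kisin1}; the same proof applies to $\GSp_{2n}$. If
this ring is regular, it is formally smooth over $E$. The deformation
$(1+X\xi+Y\eta)\rho$ over $E[X,Y]/(X,Y)^{2}$ then lifts to
$E[X,Y]/(X^{2},Y^{2})$. The coefficient of $XY$ in such a lifting shows that
\[(g,g') \mapsto \xi(g)\cdot g\eta(g') + \eta(g)\cdot g\xi(g')\]
is a coboundary in $\ad\rho$. By graded commutativity this cocycle
represents $[\xi,\eta]$. Since $\mathfrak{g}$ is a direct summand of
$\ad\rho$, we get $[\xi,\eta]=0$.
\end{proof}

\subsection{Galois cohomology}

Let $\Sigma \subseteq T$ be finite sets of places of $\Q$ containing $p$
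and $\infty$. Let $B$ be a complete noetherian local ring with finite
residue field of characteristic $p$.

\begin{lemma} \label{lem:complex}
Let $W$ be a finite free $B$-module with a continuous action of $G_{\Q,T}$.
Assume that its reduction $\Vb$ has no invariants. Let
$i=\dim H^{2}(G_{\Q,T},\Vb)$, and let $i^{-}$ be the dimension of the
$(-1)$-eigenspace of complex conjugation on $\Vb$. There is a complex
\[C = \bigl[B^{\,i+i^{-}} \to B^{\,i}\bigr]\]
in degrees $1$ and $2$, with residually zero differential, and an
isomorphism of $\delta$-functors
$H^{*}(C\otimes_{B}N) \cong H^{*}(G_{\Q,T},W\otimes_{B}N)$ on finitely
generated $B$-modules $N$.
\end{lemma}
\begin{proof}
The cochain complex is perfect and commutes with derived tensor products;
see \cite[Proposition 1.6.5]{FK} or \cite[Chapters 3 and 4]{Nekovar}. Take a
minimal complex representing it. Its ranks are the dimensions of the groups
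$H^{*}(G_{\Q,T},\Vb)$, which are given by Tate's Euler characteristic
formula.
\end{proof}

Let $M$ be a finitely generated $B$-module with a continuous action of
$G_{\Q,\Sigma}$. The localization sequence in \'etale cohomology reads
\begin{multline} \label{eq:loc}
0 \to H^{1}(G_{\Q,\Sigma},M) \to H^{1}(G_{\Q,T},M) \to
\bigoplus_{\ell \in T-\Sigma} M(-1)^{\phi_{\ell}} \\
\to H^{2}(G_{\Q,\Sigma},M) \to H^{2}(G_{\Q,T},M) \to
\bigoplus_{\ell \in T-\Sigma} H^{2}(G_{\ell},M) \to 0.
\end{multline}
The map to $M(-1)^{\phi_{\ell}}$ is restriction to inertia, and
$H^{2}(G_{\ell},M)$ is the module of $\phi_{\ell}$-coinvariants of $M(-1)$.

\begin{lemma} \label{lem:cup}
Assume that $pM=0$ and that $\ell \in T-\Sigma$ is congruent to $1$ modulo
$p$. Use a generator $\tau$ of the order $p$ quotient of $I_{\ell}$ to
identify $H^{2}(G_{\ell},M)$ with $M/(\phi_{\ell}-1)M$. For
$\lambda \in H^{1}(G_{\ell},\F_{p})$ and $c \in H^{1}(G_{\ell},M)$ one has
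\[\lambda \cup c = \begin{cases}
\pm\lambda(\tau)\,c(\phi_{\ell}) & \text{if $c$ is unramified};\\
\pm\lambda(\phi_{\ell})\,c(\tau) & \text{if $\lambda$ is unramified}.
\end{cases}\]
\end{lemma}
\begin{proof}
This is the product $E_{2}^{1,0}\times E_{2}^{0,1}\to E_{2}^{1,1}$ in the
Hochschild--Serre spectral sequence for $I_{\ell}\subseteq G_{\ell}$.
\end{proof}

\section{Auxiliary primes} \label{s3}

Fix a finite set $S \supseteq \{p,\infty\}$, an even integer $k$, and a
representation $\rhob : G_{\Q,S}\to\GL_{2}(\F_{p})$ of determinant
$\omega^{k-1}$. All liftings will have determinant $\varepsilon^{k-1}$. Fix
also a cubic Dirichlet character $\chi_{0}$, unramified at $S$, and let
$K_{0}$ be the corresponding cubic field. Set
\[\chi = \omega\chi_{0}, \qquad K = K_{0}(\mu_{p}), \qquad
\Sigma = S \cup \{\text{primes ramified in } K_{0}\}.\]
Note that $\chi$ is odd. We say that $(\rhob,\chi_{0})$ is {\it admissible}
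if:
\begin{enumerate}
\item \label{a1} the image of $\rhob$ contains $\SL_{2}(\F_{p})$;
\item \label{a2} $H^{2}(G_{\Q,S},\adz\rhob)=0$;
\item \label{a3} $H^{2}(G_{\Q,\Sigma},\adz\rhob\otimes\chi)=0$;
\item \label{a4} there is a lifting $\rho_{0}:G_{\Q,S}\to\GL_{2}(\Z_{p})$
with $H^{2}(M,\ad\Sym^{n-1}\rho_{0})=0$ for all $n$, all primes $\ell$, and
all finite extensions $M/\Q_{\ell}$.
\end{enumerate}
We assume admissibility until the end of Section~\ref{s4}.

By (\ref{a2}) and the Euler characteristic formula, the universal
deformation ring is $R=\Z_{p}[[x,y]]$. Let $\rhou$ be a universal lifting.
Fix a primitive cube root of unity $\zeta$ and put
\[\F=\F_{p}(\zeta), \qquad A_{0}=\F_{p}[[x,y]], \qquad A=\F[[x,y]].\]
Let $\m_{0}$ and $\m$ be the maximal ideals of $A_{0}$ and $A$. Define
\[\Wb = (\adz\rhou \otimes_{R} A)\otimes\chi, \qquad \Vb=\Wb/\m\Wb.\]
Complex conjugation has eigenvalues $1,1,-1$ on $\Vb$. By (\ref{a3}) and
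Lemma~\ref{lem:complex},
\begin{equation} \label{eq:z}
H^{1}(G_{\Q,\Sigma},\Wb)=Az, \qquad H^{2}(G_{\Q,\Sigma},\Wb)=0,
\end{equation}
where $z$ has non-zero image $\bar{z}$ in $H^{1}(G_{\Q,\Sigma},\Vb)$. We fix
a cocycle representing $z$. In the rest of this section $\rhou$ is taken
modulo $p$.

\subsection{The image of the universal cocycle}

\begin{lemma} \label{lem:image}
The homomorphism $(z,\rhou):G_{\Q^{\mathrm{ab}}} \to
H := \Wb\rtimes\SL_{2}(A_{0})$ is surjective.
\end{lemma}
\begin{proof}
We adapt an argument of Boston \cite{Boston1}. For $i \geq 1$ set
\[H_{i}=\m^{i-1}\Wb \rtimes
\ker\bigl(\SL_{2}(A_{0})\to\SL_{2}(A_{0}/\m_{0}^{i})\bigr).\]
These are normal subgroups of $H$, and
\[H_{i}/H_{i+1} \cong \slt(\F_{p}) \otimes_{\F_{p}}
\bigl(\m^{i-1}/\m^{i}\oplus\m_{0}^{i}/\m_{0}^{i+1}\bigr).\]
Since $[\slt,\slt]=\slt$, the commutators of $H_{1}$ with $H_{i}$ generate
$H_{i+1}$ modulo $H_{i+2}$. Thus $H_{2}$ is the closed commutator subgroup
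of the pro-$p$ group $H_{1}$. Moreover $\SL_{2}(\F_{p})$ is perfect and has
no coinvariants on $H_{1}/H_{2}$, so $H$ is topologically perfect. As
$[G_{K},G_{K}]\subseteq G_{\Q^{\mathrm{ab}}}$, it is enough to show that
$G_{K}$ maps onto $H$.

By (\ref{a1}) we have $\rhob(G_{K})=\SL_{2}(\F_{p})$. Let $K'/K$ be the
extension cut out by $\rhob$. It remains to show that
\begin{equation} \label{eq:frat}
G_{K'} \to H_{1}/H_{2} = \Vb \oplus \adz\rhob \oplus \adz\rhob
\end{equation}
is surjective. This map is $G_{\Q}$-equivariant. Its components are the
restrictions of $\bar{z}$ and of a basis $\xi_{1},\xi_{2}$ of
$H^{1}(G_{\Q,S},\adz\rhob)$. Restriction to $G_{K'}$ is injective on these
cohomology groups, because $p \nmid [K:\Q]$ and
$H^{1}(\SL_{2}(\F_{p}),\slt)=0$ for $p\geq 7$ \cite[Lemma 2.48]{DDT}.

The module $\adz\rhob$ is absolutely simple over $G_{K}$ and the values of
$\chi$ generate $\F$, so $\Vb$ is a simple $\F_{p}[G_{\Q}]$-module. Complex
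conjugation distinguishes it from $\adz\rhob$. If (\ref{eq:frat}) were not
surjective, then either $\bar{z}$ or a non-trivial linear combination of
$\xi_{1},\xi_{2}$ would vanish on $G_{K'}$. This is impossible.
\end{proof}

\subsection{Choice of two primes}

For a prime $\ell\equiv 1 \pmod p$, fix a non-zero homomorphism
$\lambda_{\ell}:\Gal(\Q(\mu_{\ell})/\Q)\to\F_{p}$. By Lemma~\ref{lem:image},
if $\sigma \in G_{\Q(\mu_{p})}$, then $(z,\rhou)$ takes every value in
$\Wb\times\SL_{2}(A_{0})$ on the coset $G_{\Q^{\mathrm{ab}}}\sigma$. In
particular, the Chebotarev density theorem gives a prime $r\notin\Sigma$
with
\[r\equiv 1 \pmod p, \qquad \chi(\phi_{r})=\zeta, \qquad
\rhob(\phi_{r})=1.\]
We fix such an $r$. Note that $\phi_{r}-1$ is invertible on $\Wb$.

\begin{lemma} \label{lem:q}
Let $d,m\geq 2$. There is a prime $q\notin\Sigma\cup\{r\}$ with
$q\equiv 1\pmod p$, $\chi(\phi_{q})=\zeta$ and $\lambda_{r}(\phi_{q})\neq 0$
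such that:
\begin{enumerate}
\item[(i)] $t:=1+\tr\rhou(\phi_{q})$ satisfies
$t\equiv x^{m} \pmod{\m^{m+1}}$;
\item[(ii)] $\phi_{q}$ has eigenvalues $1,\zeta,\zeta^{2}$ on $\Vb$;
\item[(iii)] there is an isomorphism $\Wb/(\phi_{q}-1)\Wb\cong A/(t)$ taking
$z(\phi_{q})$ to the class of some $u\equiv y-x^{d}\pmod{\m^{m+1}}$.
\end{enumerate}
Moreover $(t,u)=(x^{m},y-x^{d})$ as ideals of $A$.
\end{lemma}
\begin{proof}
Suppose that $g\in\SL_{2}(A_{0})$ has trace congruent to $-1$ modulo
$\m_{0}$. Over $A$ it is diagonalizable, with eigenvalues $\alpha^{\pm 1}$
where $\alpha\equiv\zeta \pmod{\m}$. The operator $\zeta\cdot\ad g$ on $\Wb$
has eigenvalues $\zeta\alpha^{2},\zeta,\zeta\alpha^{-2}$, which reduce to
$1,\zeta,\zeta^{2}$. Both
\[\zeta\alpha^{2}-1=\zeta(\alpha-\zeta)(\alpha+\zeta) \quad\text{and}\quad
1+\tr g=\alpha^{-1}(\alpha-\zeta)(\alpha-\zeta^{2})\]
are unit multiples of $\alpha-\zeta$. Hence projection to the first
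eigenline $Av_{g}$ identifies the coinvariants with $A/(1+\tr g)$.

Take $g$ to be the companion matrix of trace $x^{m}-1$. The conductors of
$\omega$, $\chi_{0}$ and $\lambda_{r}$ are pairwise coprime, so there is
$\sigma\in G_{\Q(\mu_{p})}$ with $\chi(\sigma)=\zeta$ and
$\lambda_{r}(\sigma)\neq 0$. Changing $\sigma$ within its coset, we may
assume that
\[\rhou(\sigma)=g, \qquad z(\sigma)=(y-x^{d})v_{g}.\]
Choose $q$ and $\phi_{q}$ so that $\phi_{q}$ and $\sigma$ have the same
images under $\omega$, $\chi$, $\lambda_{r}$, and under $(z,\rhou)$ modulo
$\m^{m+1}$. The eigenprojectors of $\phi_{q}$ and $\sigma$ then agree modulo
$\m^{m+1}$, and (i)--(iii) follow.

Finally, $J=(x^{m},y-x^{d})$ contains $\m^{m}$, so $\m^{m+1}\subseteq\m J$.
Nakayama's lemma gives $(t,u)=J$.
\end{proof}

\section{Singular points} \label{s4}

\subsection{The twisted complex} \label{s41}

Let $d,m,q$ be as in Lemma~\ref{lem:q} and set $T=\Sigma\cup\{q,r\}$. Let
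$\OO$ be obtained from the Witt vectors of $\F$ by adjoining a primitive
$p$-th root of unity $\zeta_{p}$. Put $\varpi=\zeta_{p}-1$ and
$B=\OO[[x,y]]$, with maximal ideal $\n$; thus $B/\varpi=A$. For
$j\in\F_{p}^{\times}$ define
\[\lambda=\lambda_{q}+j\lambda_{r}, \qquad
\theta=\chi\cdot\zeta_{p}^{\lambda}, \qquad
W=(\adz\rhou\otimes_{R}B)\otimes\theta.\]
Then $W/\varpi W=\Wb$, and $\theta$ is ramified at every prime of $T-S$.

\begin{proposition} \label{prop:complex}
For a suitable $j$, the cohomology of $G_{\Q,T}$ with coefficients in $W$
is computed, in the sense of Lemma~\ref{lem:complex}, by a complex
\[B^{2} \xrightarrow{\ (a,\ \varpi b)\ } B\]
with the following properties, where bars denote reduction modulo $\varpi$:
\begin{enumerate}
\item[(i)] $(\bar{a})=(t)$;
\item[(ii)] $\bar{b}$ is a unit multiple of $u$ modulo $t$;
\item[(iii)] $a(0,0)$ is a uniformizer of $\OO$.
\end{enumerate}
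\end{proposition}
\begin{proof}
The prime $r$ contributes nothing to (\ref{eq:loc}) for $\Wb$ or $\Vb$. By
(\ref{eq:z}) and Lemma~\ref{lem:q}, restriction to $G_{q}$ therefore gives
isomorphisms
\begin{equation} \label{eq:h2}
H^{2}(G_{\Q,T},\Wb)\cong A/(t), \qquad H^{2}(G_{\Q,T},\Vb)\cong\F.
\end{equation}
Thus Lemma~\ref{lem:complex} provides, for each $j$, a complex $B^{2}\to B$.
The inflation of $z$ is an element of $\ker(A^{2}\to A)$ with non-zero image
in $\F^{2}$. Choose a basis of $B^{2}$ whose second vector lifts it. The
differential then has the form $(a,\varpi b)$, and (i) follows from
(\ref{eq:h2}).

Since $\varpi^{2}$ divides $p$, the Galois module $W/\varpi^{2}W$ is the
twist of $\Wb\otimes_{\F}\F[\varpi]/(\varpi^{2})$ by the character
$1+\varpi\lambda$. The connecting map of
\[0\to\Wb\xrightarrow{\ \varpi\ }W/\varpi^{2}W\to\Wb\to 0\]
is therefore cup product with $\lambda$, up to sign. In terms of the
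complex it sends $z$ to $\bar{b}$ modulo $\bar{a}$. On the other hand, $z$
is unramified at $q$ and $\lambda$ is ramified there. By
Lemma~\ref{lem:cup}, the class $\lambda\cup z$ corresponds under
(\ref{eq:h2}) to a unit multiple of $u$. This proves (ii), and shows that
$b\in\n$.

Now set $x=y=0$ in the same exact sequence. We find that cup product
\begin{equation} \label{eq:bock}
\lambda\,\cup : H^{1}(G_{\Q,T},\Vb)\to H^{2}(G_{\Q,T},\Vb)
\end{equation}
has matrix $\pm(a(0,0)/\varpi,\,0)$ modulo $\varpi$. By (\ref{eq:loc}) there
is a class $c\in H^{1}(G_{\Q,T},\Vb)$ ramified at $q$. Its value $c(\tau)$
is a non-zero invariant of $\phi_{q}$. It remains non-zero in the
coinvariants, since $\phi_{q}$ is semisimple on $\Vb$. As
$\lambda_{r}(\phi_{q})\neq 0$, Lemma~\ref{lem:cup} gives
$\lambda_{r}\cup c\neq 0$. Hence $(\lambda_{q}+j\lambda_{r})\cup c$ vanishes
for at most one $j$. For any other $j$ the map (\ref{eq:bock}) is non-zero,
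which is (iii).
\end{proof}

Fix such a $j$. Let $F$ be the cyclic field of degree $p$ cut out by
$\lambda$, and let $L=KF$. This is an abelian CM field of degree $3p(p-1)$,
unramified outside $T$, and $\theta$ is trivial on $G_{L}$. Set
\[D=B/(a,b).\]

\begin{lemma} \label{lem:dvr}
The ring $D$ is a discrete valuation ring, finite and flat over $\OO$, with
uniformizer $x$. One has $D/\varpi D=\F[x]/(x^{m})$, with $y$ mapping to
$x^{d}$.
\end{lemma}
\begin{proof}
Since $t\in\m^{2}$, Proposition~\ref{prop:complex} shows that $a$ is a unit
multiple of $\varpi$ modulo $\n^{2}$. It also shows that $b$ is a unit
multiple of $y$ modulo $(\varpi)+\n^{2}$. Thus $a,b,x$ is a regular system
of parameters of $B$, and $D$ is a discrete valuation ring with uniformizer
$x$. By Lemma~\ref{lem:q} we have $D/\varpi D=A/(x^{m},y-x^{d})$. This ring
is finite, so $\varpi\neq 0$ in $D$ and $D$ is finite over $\OO$.
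\end{proof}

Let $E$ be the fraction field of $D$. Let $\rho:G_{\Q,S}\to\GL_{2}(D)$ be
the specialization of $\rhou$, and let $V=\adz\rho$, with coefficients in
$E$.

\begin{proposition} \label{prop:bracket}
There are $\xi\in H^{1}(G_{\Q,S},V)$ and
$\eta\in H^{1}(G_{\Q,T},V\otimes\theta)$ with $[\xi,\eta]\neq 0$ in
$H^{2}(G_{\Q,T},V\otimes\theta)$. Their restrictions to $G_{L}$ lie in
$H^{1}(G_{L,S},V)$ and have non-zero bracket in $H^{2}(G_{L,S},V)$.
\end{proposition}
\begin{proof}
Make $D[X]/(X^{2})$ a $B$-algebra by $g\mapsto g+X\,\partial g/\partial y$.
The corresponding specialization of $\rhou$ is $(1+X\xi)\rho$ for a cocycle
$\xi$ on $G_{\Q,S}$ of trace zero. Tensor the exact sequence of $B$-modules
\[0\to D\xrightarrow{\ X\ }D[X]/(X^{2})\to D\to 0\]
with $W$, and invert $p$. The connecting map
\[H^{1}(G_{\Q,T},V\otimes\theta)\to H^{2}(G_{\Q,T},V\otimes\theta)\]
is $\pm[\xi,\,\cdot\,]$. Since $a$ and $b$ vanish in $D$,
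Proposition~\ref{prop:complex} identifies it with the map $E^{2}\to E$ with
matrix $(\partial a/\partial y,\ \varpi\,\partial b/\partial y)$. The series
$\partial b/\partial y$ is a unit, so this map is non-zero. This gives
$\eta$.

For $\ell\in T-S$, inertia acts on $V\otimes\theta$ by a non-trivial
character, so $H^{1}(I_{\ell},V\otimes\theta)=0$. Hence $\eta|_{G_{L}}$ is
unramified outside $S$. The bracket formed in $H^{2}(G_{L,S},V)$ inflates to
the restriction of $[\xi,\eta]$ to the open subgroup $G_{L,T}$ of
$G_{\Q,T}$. Restriction to an open subgroup is injective in characteristic
zero, so this bracket is non-zero.
\end{proof}

\subsection{Local smoothness} \label{s42}

It remains to choose $d$ and $m$ so that $\rho$ avoids the locally
obstructed locus.

\begin{theorem} \label{thm:main}
Let $(\rhob,\chi_{0})$ be admissible and let $h_{0}\in R$ be non-zero. There
exist an abelian CM field $L \supseteq K$ of degree $3p(p-1)$ and a lifting
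$\rho:G_{\Q,S}\to\GL_{2}(\bar{\Z}_{p})$, at which $h_{0}$ does not vanish,
such that $\Sym^{n-1}\rho|_{G_{L,S}}$ is locally unobstructed and singular
for all $2\leq n\leq p$.
\end{theorem}
\begin{proof}
For each prime $\ell\in\Sigma\cup\{r\}$, let $M_{\ell}$ be the compositum of
$K\Q_{\ell}$ with all cyclic extensions of $\Q_{\ell}$ of degree $p$. This
is a finite extension of $\Q_{\ell}$. It contains the completions above
$\ell$ of every field $L$ of Section~\ref{s41}. The $R$-module
\[\bigoplus_{\ell\in\Sigma\cup\{r\}}\ \bigoplus_{n=2}^{p}
H^{2}(M_{\ell},\ad\Sym^{n-1}\rhou)\]
is finitely generated. Its formation commutes with specialization, since
local fields have cohomological dimension $2$. By condition (\ref{a4}) it is
therefore annihilated by some non-zero $h_{1}\in R$.

Write $h_{0}h_{1}=p^{i}h$ with $h\notin pR$. The elements $y-x^{d}$ are
pairwise non-associate primes of $A_{0}$, so $\bar{h}(x,x^{d})\neq 0$ for
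some $d\geq 2$. Choose $m\geq 2$ larger than the order of this series, and
carry out the construction of Section~\ref{s41}. By Lemma~\ref{lem:dvr}, $h$
is non-zero in $D/\varpi D$. Thus neither $h_{0}$ nor $h_{1}$ vanishes at
$\rho$. Since restriction from $L_{w}$ to $M_{\ell}$ is injective in
characteristic zero, we obtain
\begin{equation} \label{eq:local}
H^{2}(L_{w},\ad\Sym^{n-1}\rho)=0
\end{equation}
for $2\leq n\leq p$ and all finite $w$ above $\Sigma\cup\{r\}$.

We have $\rhob(G_{L})=\SL_{2}(\F_{p})$, so $\Sym^{n-1}\rhob|_{G_{L}}$ is
absolutely irreducible for $n\leq p$. The natural map
$V\to\adz\Sym^{n-1}\rho$ is a homomorphism of Lie algebras and a split
injection of Galois modules. Singularity now follows from
Proposition~\ref{prop:bracket} and Lemma~\ref{lem:sing}.
\end{proof}

\begin{remark}
The oddness of $\chi$ is essential to the method. For an even character the
complex would have the form $B^{3}\to B$, giving three equations in the two
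variables $x,y$. This is why we obtain nothing for $\GL_{2}$ over totally
real fields.
\end{remark}

\subsection{Odd representations over $\Q$}

\begin{theorem} \label{thm:Q}
Suppose that an admissible pair exists for $p$, and let $n=3p(p-1)$. There
are a finite set $T'$ and a residually absolutely irreducible representation
\[\tilde{\rho}:G_{\Q,T'}\to\GSp_{2n}(\bar{\Z}_{p})\]
with odd multiplier such that $H^{2}(\Q_{\ell},\ad\tilde{\rho})=0$ for every
prime $\ell\in T'$, while $\tilde{\rho}$ is singular for both the
$\GSp_{2n}$ and the $\GL_{2n}$ deformation problems.
\end{theorem}
\begin{proof}
Take $\rho$, $L$ and $T$ from the proof of Theorem~\ref{thm:main}. We first
check that $H^{2}(L_{w},\ad\rho)=0$ also for $w\mid q$. The residue degree
of $w$ is $3$. By local duality we must show that the ratio $\gamma$ of the
eigenvalues of $\rho(\phi_{q})$ satisfies $\gamma^{3}\neq q^{\pm 3}$. In
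$D/pD$ we have $q=1$ and, in the notation of the proof of
Lemma~\ref{lem:q}, $\gamma^{3}-1=\alpha^{6}-1$. This is a unit multiple of
$t$, which has $x$-adic valuation $m$. Since $p$ has valuation $(p-1)m$, we
get $\gamma^{3}\neq 1$ in $D/pD$, as required.

Let $L'$ be the ray class field of $L$ whose modulus is $8$ times the product
of the primes in $T$. It is a solvable Galois extension of $\Q$, so
$\rhob(G_{L'})=\SL_{2}(\F_{p})$. Choose an odd prime $s\notin T$ which splits
completely in $L'$ and for which $\rhob(\phi_{s})$ has eigenvalues
$\beta^{\pm 1}\in\F_{p}$ with $\beta^{4}\neq 1$. Since $s\equiv 1\pmod p$,
\begin{equation} \label{eq:s}
\text{neither $s^{2}$ nor $s^{-2}$ is an eigenvalue of $\phi_{s}^{2}$ on
$\ad\rho$.}
\end{equation}
A prime of $L$ above $s$ has a generator $\pi$ which is a square at all
places above $T\cup\{2\}$. The quadratic character $\nu$ of
$L(\sqrt{\pi})/L$ is ramified only at $(\pi)$ and is trivial at the places
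above $T$. Put $T'=T\cup\{s\}$ and
\[\tilde{\rho}=\mathrm{Ind}_{L}^{\Q}(\rho|_{G_{L}}\otimes\nu)
=\rho\otimes\mathrm{Ind}_{L}^{\Q}\nu.\]
The second factor acts by signed permutation matrices, so $\tilde{\rho}$ is
symplectic with multiplier $\varepsilon^{k-1}$. The conjugates of
$\rhob|_{G_{L}}\otimes\nu$ are absolutely irreducible and are ramified at
different primes above $s$. Hence $\tilde{\rho}$ is residually absolutely
irreducible.

For $\ell\in T$, the representation $\tilde{\rho}$ becomes a sum of copies
of $\rho$ over $L_{w}$. For $\ell=s$ it does so over an extension of residue
degree at most $2$. The local vanishing therefore follows from
(\ref{eq:local}), the first paragraph, and (\ref{eq:s}).

The block diagonal subalgebra $\slt^{\,n}\subseteq\mathfrak{sp}_{2n}$ is
Galois stable. It is a direct summand, because $\ad\tilde{\rho}$ is
semisimple. It is isomorphic to $\bigoplus_{\theta'}V\otimes\theta'$, summed
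over the characters of $\Gal(L/\Q)$, with the evident bracket. We may thus
regard the classes $\xi,\eta$ of Proposition~\ref{prop:bracket} as elements
of $H^{1}(G_{\Q,T'},\mathfrak{sp}_{2n})$. As $\theta(\phi_{s})=1$,
(\ref{eq:loc}) and (\ref{eq:s}) show that
\[H^{2}(G_{\Q,T},V\otimes\theta)\to H^{2}(G_{\Q,T'},V\otimes\theta)\]
is injective. So $[\xi,\eta]$ remains non-zero, and Lemma~\ref{lem:sing}
applies to both groups.
\end{proof}

\section{Examples} \label{s5}

Let $f$ be a newform without complex multiplication, of even weight
$k\geq 2$, level $N$, trivial character and rational coefficients. We assume
that every prime $\ell$ dividing $N$ does so to an odd power at least $3$.
By local-global compatibility, $I_{\ell}$ then acts absolutely irreducibly on
the representation $\rho_{f,p}$ for $p \neq \ell$, through a finite group
whose order is independent of $p$. Indeed, a reducible action of determinant
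one has conductor exponent even or at most $1$.

Fix a cubic character $\chi_{0}$ of conductor prime to $N$. Let $S$ consist
of the places dividing $Np\infty$, and write $\rhob=\rhob_{f,p}$. We discard
finitely many $p$ so that:
\begin{itemize}
\item $p>k+1$, $p\nmid N$, and $p$ is unramified in $K_{0}$;
\item the image of $\rhob$ contains $\SL_{2}(\F_{p})$ \cite{Ribet};
\item $p$ does not divide the order of $\rho_{f,p}(I_{\ell})$ for any
$\ell\mid N$.
\end{itemize}
By the last condition, all unramified twists of $\adz\rhob$ have trivial
local cohomology at the primes of $\Q$, $K_{0}$ or $K$ dividing $N$.

\subsection{Congruences and admissibility}

Let $R_{0}$ classify the deformations of $\rhob|_{G_{K_{0},S}}$ of
determinant $\varepsilon^{k-1}$ which are Fontaine--Laffaille at all
$v\mid p$, with the weights of $f$. Its tangent space is a Selmer group
$H^{1}_{\mathcal{L}}(K_{0},\adz\rhob)$, with dual Selmer group
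$H^{1}_{\mathcal{L}^{\perp}}(K_{0},\adz\rhob(1))$. The field $K_{0}$ is
totally real, and $f$ has a cyclic base change $f_{0}$ to it. Under our
assumptions on $p$, the following results apply.
\begin{enumerate}
\item[(a)] The ring $R_{0}$ is finite over $\Z_{p}$. This is a case of
\cite[Theorem 4.2.1]{EGPZ}; compare \cite[Theorem 10.1]{Thorne}.
\item[(b)] Every $\bar{\Q}_{p}$-point of $R_{0}$ is the representation of a
Hilbert newform \cite[Theorem 5.2]{Gee}.
\item[(c)] At every such point $\rho'$ the Bloch--Kato Selmer group
$H^{1}_{f}(K_{0},\adz\rho')$ vanishes \cite[Theorem B]{Allen}.
\end{enumerate}

\begin{lemma} \label{lem:selmer}
For all but finitely many $p$,
\[H^{1}_{\mathcal{L}}(K_{0},\adz\rhob)=
H^{1}_{\mathcal{L}^{\perp}}(K_{0},\adz\rhob(1))=0.\]
\end{lemma}
\begin{proof}
The local condition at $v\mid p$ is formally smooth, with tangent space of
dimension $\dim H^{0}(K_{0,v},\adz\rhob)+[K_{0,v}:\Q_{p}]$
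\cite[Section 2.4.1]{CHT}. Since $\rhob$ is odd, the Greenberg--Wiles formula
shows that the two groups have the same dimension $i$. Thus $R_{0}$ is a
quotient of a power series ring in $i$ variables over $\Z_{p}$ by $i$
relations \cite{Bockle}. By (a) it is therefore flat over $\Z_{p}$, and by
(b) and (c) its generic fibre is reduced.

The newforms in (b) have parallel weight $k$ and trivial character. They
have the same level as $f_{0}$: their representations are crystalline above
$p$, and $\rhob$ has a unique deformation at each $v\mid N$. So they belong
to a finite set independent of $p$. Each member other than $f_{0}$ differs
from $f_{0}$ in some Hecke eigenvalue away from $N$, and hence is congruent
to $f_{0}$ above only finitely many $p$. For the remaining $p$, the ring
$R_{0}$ has a single $\bar{\Q}_{p}$-point. Then $R_{0}=\Z_{p}$ and $i=0$.
\end{proof}

Recall from \cite[Theorems 2.5 and 2.6]{Edixhoven} the shape of
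$\rhob|_{G_{p}}$. If $f$ is ordinary at $p$, then $\adz\rhob|_{G_{p}}$ has
constituents $1,\delta,\delta^{-1}$ with $\delta|_{I_{p}}=\omega^{k-1}$.
Otherwise $\rhob|_{G_{p}}$ is absolutely irreducible, and inertia acts by
$\omega_{2}^{k-1}\oplus\omega_{2}^{p(k-1)}$, where $\omega_{2}$ is a
fundamental character of level two.

The next proof follows \cite[Lemma 2.5 and Section 3.4]{Weston2}. Condition
(\ref{a2}) is already known by \cite{Weston1}; the additional point is
condition (\ref{a3}).

\begin{proposition} \label{prop:adm}
The pair $(\rhob_{f,p},\chi_{0})$ is admissible for all but finitely many of
the primes $p$ such that either $f$ is not ordinary at $p$, or $k>2$ and
$\chi_{0}(p)\neq 1$.
\end{proposition}
\begin{proof}
Condition (\ref{a1}) has been arranged. By Poitou--Tate duality, a global
group $H^{2}(M)$ vanishes if the dual module $M^{*}(1)$ has no local
invariants at the primes where ramification is allowed, and has no non-zero
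class in $H^{1}$ which is trivial at all those primes. For (\ref{a2}) and
(\ref{a3}) the dual modules are $\adz\rhob(1)$ and
$\adz\rhob\otimes\chi_{0}^{-1}$. Restriction to $K_{0}$ injects their
locally trivial classes into the two groups of Lemma~\ref{lem:selmer},
after extension of scalars to $\F$. It remains to check the local
invariants.

There are none at $\ell\mid N$. At a prime of $\Sigma-S$, inertia acts on
$\adz\rhob\otimes\chi_{0}^{-1}$ by a non-trivial character. Suppose that $f$
is ordinary at $p$. The constituents of $\adz\rhob(1)|_{I_{p}}$ are
$\omega,\omega^{k},\omega^{2-k}$, which are non-trivial since $2<k<p-1$. The
only unramified constituent of $\adz\rhob\otimes\chi_{0}^{-1}|_{G_{p}}$ is
$\chi_{0}^{-1}$, which is non-trivial by hypothesis.

Suppose instead that $\rhob|_{G_{p}}$ is absolutely irreducible. A non-zero
$G_{p}$-invariant of $\adz\rhob\otimes\mu$ is an isomorphism
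$\rhob\cong\rhob\otimes\mu$ of trace zero. Taking determinants gives
$\mu^{2}=1$, and Schur's lemma gives $\mu\neq 1$. Neither $\omega$ nor
$\chi_{0}^{-1}$ has order two on $G_{p}$.

For (\ref{a4}) take $\rho_{0}=\rho_{f,p}$. By local duality we need
$(\ad\Sym^{n-1}\rho_{0})(1)$ to have no invariants under any open subgroup
of $G_{\ell}$. For $\ell\mid N$ this holds because $G_{\ell}$ has finite
projective image. For $\ell\nmid N$ it holds because the representation is
unramified, or crystalline if $\ell=p$, and pure of weight $-2$.
\end{proof}

\subsection{Weight $12$, level $1$}

Take $f=\Delta$, and choose $i$ cubic characters with distinct prime
conductors. The primes at which all of them take the value $1$ have density
$3^{-i}$. By Proposition~\ref{prop:adm}, all but finitely many of the other
primes $p$ give an admissible pair $(\rhob_{\Delta,p},\chi_{0})$. Since $i$
is arbitrary, such a pair exists for a set of $p$ of density one.
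Theorem~\ref{thm:main} now gives the theorem of the introduction, and
Theorem~\ref{thm:Q} applies to the same primes.

\subsection{Weight $2$, level $128$}

Let $f$ correspond to the elliptic curve
\[Y^{2}=X^{3}+X^{2}+X+1.\]
It has conductor $2^{7}$ and $j$-invariant $128$, and so has no complex
multiplication. By Elkies \cite{Elkies} it has infinitely many supersingular
primes.

\begin{corollary} \label{cor:smooth}
Let $p$ be a sufficiently large supersingular prime for this curve, and let
$S=\{2,p,\infty\}$. There is an abelian CM field $L$ such that the fixed
determinant lifting ring of $\rhob_{f,p}|_{G_{L_{w}}}$ is formally smooth
over $\Z_{p}$ for every finite $w\in S$, while the deformation ring of
$\rhob_{f,p}|_{G_{L,S}}$ has singular generic fibre.
\end{corollary}
\begin{proof}
Take $\chi_{0}$ of conductor $7$. Proposition~\ref{prop:adm} and
Theorem~\ref{thm:main} provide $L$ and a singular point. We must show that
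$H^{0}(L_{w},\adz\rhob(1))=0$. Since $L/K$ is cyclic of degree $p$ and
$\mu_{p}\subseteq K$, it suffices to show that $\rhob|_{G_{K_{v}}}$ is
absolutely irreducible for $v\mid 2p$.

For $v\mid 2$ this holds because $K$ is unramified at $2$. For $v\mid p$,
the ratio of the two inertial characters has order $p+1$ on $I_{p}$, so it
remains non-trivial on the subgroup of index $p-1$. The residue degree of
$K_{v}$ is odd, so its Frobenius interchanges the two characters. The
restriction is therefore absolutely irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allen} P.~Allen, \emph{Deformations of polarized automorphic Galois
representations and adjoint Selmer groups}, Duke Math.\ J.\ \textbf{165}
(2016).

\bibitem{Bellaiche} J.~Bella\"iche, \emph{Nonsmooth classical points on
eigenvarieties}, Duke Math.\ J.\ \textbf{145} (2008).

\bibitem{Bockle} G.~B\"ockle, \emph{Presentations of universal deformation
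rings}, in: $L$-functions and Galois representations, London Math.\ Soc.\
Lecture Note Ser.\ \textbf{320}, 2007.

\bibitem{Boston1} N.~Boston, appendix to B.~Mazur and A.~Wiles, \emph{On
$p$-adic analytic families of Galois representations}, Compositio Math.\
\textbf{59} (1986).

\bibitem{Boston2} N.~Boston, \emph{Families of Galois
representations---increasing the ramification}, Duke Math.\ J.\ \textbf{66}
(1992).

\bibitem{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for
the trianguline variety and applications}, Publ.\ Math.\ IH\'ES \textbf{130}
(2019).

\bibitem{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some
$l$-adic lifts of automorphic mod $l$ Galois representations}, Publ.\ Math.\
IH\'ES \textbf{108} (2008).

\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last
theorem}, in: Current developments in mathematics 1995, International Press.

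\bibitem{Edixhoven} B.~Edixhoven, \emph{The weight in Serre's conjectures on
modular forms}, Invent.\ Math.\ \textbf{109} (1992).

\bibitem{Elkies} N.~Elkies, \emph{The existence of infinitely many
supersingular primes for every elliptic curve over $\Q$}, Invent.\ Math.\
\textbf{89} (1987).

\bibitem{EGPZ} M.~Emerton, T.~Gee, L.~Pan and X.~Zhu, \emph{Prescribed lifts
of $2$-dimensional representations}, arXiv:2606.25485.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on
$p$-adic zeta functions in noncommutative Iwasawa theory}, Amer.\ Math.\
Soc.\ Transl.\ Ser.\ 2 \textbf{219} (2006).

\bibitem{Gee} T.~Gee, \emph{Modularity lifting theorems}, Essential Number
Theory \textbf{1} (2022).

\bibitem{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of
elliptic curves}, Invent.\ Math.\ \textbf{142} (2000).

\bibitem{Iwasawa} K.~Iwasawa, \emph{On the $\mu$-invariants of
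$\Z_{l}$-extensions}, in: Number theory, algebraic geometry and commutative
algebra, Kinokuniya, 1973.

\bibitem{Jannsen} U.~Jannsen, \emph{On the $l$-adic cohomology of varieties
over number fields and its Galois cohomology}, in: Galois groups over $\Q$,
MSRI Publ.\ \textbf{16}, 1989.

\bibitem{Kisin1} M.~Kisin, \emph{Overconvergent modular forms and the
Fontaine--Mazur conjecture}, Invent.\ Math.\ \textbf{153} (2003).

\bibitem{Kisin2} M.~Kisin, \emph{Geometric deformations of modular Galois
representations}, Invent.\ Math.\ \textbf{157} (2004).

\bibitem{Lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et
correspondance de Langlands}, Invent.\ Math.\ \textbf{147} (2002).

\bibitem{Mazur} B.~Mazur, \emph{Deforming Galois representations}, in: Galois
groups over $\Q$, MSRI Publ.\ \textbf{16}, 1989.

\bibitem{Nekovar} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

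\bibitem{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of
automorphic Galois representations of unitary type}, J.\ Eur.\ Math.\ Soc.\
\textbf{25} (2023).

\bibitem{Ribet} K.~Ribet, \emph{On $l$-adic representations attached to
modular forms II}, Glasgow Math.\ J.\ \textbf{27} (1985).

\bibitem{Thorne} J.~Thorne, \emph{On the automorphy of $l$-adic Galois
representations with small residual image}, J.\ Inst.\ Math.\ Jussieu
\textbf{11} (2012).

\bibitem{Weston1} T.~Weston, \emph{Unobstructed modular deformation
problems}, Amer.\ J.\ Math.\ \textbf{126} (2004).

\bibitem{Weston2} T.~Weston, \emph{Explicit unobstructed primes for modular
deformation problems of squarefree level}, J.\ Number Theory \textbf{110}
(2005).

\end{thebibliography}

\end{document}
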